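# Restriction of general vector bundles on surfaces to curves

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

This paper studies how a general stable bundle with large second Chern class on a complex surface restricts to the curves of that surface. We show that, apart from a bounded family of curves and an exception in rank two governed by the canonical class, it is stable on *every* smooth curve in a given cone of ample classes. No lower bound on the degree in terms of the second Chern class is needed.

Let $X$ be a smooth projective surface with canonical class $K$, let $H$ be an ample divisor and let $I$ be a line bundle. Write $\mathfrak M=\mathfrak M^{r,d}_X(I,H)$ for the moduli space of semistable sheaves of rank $r$, determinant $I$ and $c_2=d$. For large $d$ this space is irreducible and generically smooth, by work of Donaldson [Do], Gieseker and Li [GL] and O'Grady [OG]. So it makes sense to speak of its general member.

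Restriction to curves is a basic tool in the study of $\mathfrak M$, and the known restriction theorems are of two kinds. Those of Mehta–Ramanathan [MR] and Flenner [Fl] concern a general curve in a linear system. Those of Bogomolov [Bo], Langer [La] and Feyzbakhsh [Fe] apply to every smooth curve, but only above a degree that grows with $d$. The result closest to ours is due to Kopper [Ko, Theorem 3.8]: a general stable bundle on $\mathbf P^2$ is stable on every integral curve of degree $m$ with $m^2>8\Delta+4$, where $\Delta\sim d/r$ is the normalized discriminant. These theorems do not reach the special curves of degree below about $\sqrt d$.

Fix a closed convex cone $\mathcal K\subset NS(X)_{\mathbb R}$ which contains $H$ and whose nonzero elements are ample. The ray through $H$ is an example. If $X$ has Picard number one, every curve lies in $\mathcal K$.

**Theorem 0.1.** *Let $r\ge2$. If $r=2$, assume that $K$ is positive on $\mathcal K\setminus\{0\}$. There is an $N$ such that for $d\ge N$, $\mathfrak M$ contains a dense open set $\mathcal U$ of vector bundles with the following property. For every $E\in\mathcal U$ and every smooth curve $C\in\mathcal K$ satisfying*
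$$(r-1)\bigl(g(C)-1\bigr)>\dim_{[C]}\operatorname{Hilb}X,\tag{0.1}$$
*the restriction $E_{|C}$ is stable.*

The left side of (0.1) is the standard lower bound for the codimension of the non-stable bundles on $C$. Under the hypotheses of the theorem, (0.1) excludes only a bounded family of curves. On $\mathbf P^2$ with $r\geq3$ it reads $\deg C>3r/(r-2)$. Often it excludes nothing.

**Corollary 0.2.** *Let $X$ have Picard number one and ample canonical class. If $r=2$, assume $K\cdot C\ge3$ for all curves $C$. For large $d$, the general member of $\mathfrak M$ is stable on every smooth curve in $X$. This applies in all ranks to a very general surface of degree at least five in $\mathbf P^3$.*

Theorem 0.1 comes from a quantitative statement. For a bundle $W$ of rank $r$ on an integral curve, let
$$\sigma(W)=\min_A\ \bigl(\operatorname{rk}A\cdot\deg W-r\deg A\bigr)$$
be its Segre invariant, where $A$ runs over the saturated subsheaves with $0<\operatorname{rk}A<r$. Thus $W$ is stable exactly when $\sigma(W)>0$.

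**Theorem 0.3.** *There are positive constants $c_0,\eta,\kappa,N$ such that for $d\ge N$ and all $E$ in a dense open subset of $\mathfrak M$, the following holds for every smooth curve $C\in\mathcal K$ with $C^2\ge c_0^2$.*

1. *If $r\ge3$, then $\sigma(E_{|C})\ge\eta\min\bigl(C^2,\sqrt{d\,C^2}\bigr)$.*
2. *If $r=2$, then $\sigma(E_{|C})\ge\min\bigl(K\cdot C,\ \tfrac13K\cdot C\bigr)-\kappa$.*

No condition on $K$ is imposed here. The order of magnitude in (1) is optimal (Remark 3.1). The next theorem shows that the canonical class really does govern rank two.

**Theorem 0.4.** *Let $r=2$ and let $C$ be a smooth curve of genus $g$ with $\dim|C|\ge1$. For $d$ large in terms of $C$, a general $E\in\mathfrak M$ admits a smooth $C'\in|C|$ with $\sigma(E_{|C'})\le g-\dim|C|$.*

When $C\cdot H>K\cdot H$, Riemann–Roch gives $g-\dim|C|\le K\cdot C+2-\chi(\mathcal O_X)$. So if $K\cdot H<0$, general rank two bundles have unstable smooth curves whose degree tends to infinity with $d$, and Theorem 0.3(2) is sharp up to the additive constant.

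Our last result concerns singular curves. Define $\beta$ by $r^2\beta^2=2rd-(r-1)I^2$, so that $\beta^2=2\Delta$.

**Theorem 0.5.** *There are constants $\kappa,g_0,N$ such that for $d\ge N$ and all $E$ in a dense open subset of $\mathfrak M$, $E_{|C}$ is stable for every integral curve $C\in\mathcal K$ of either of the following kinds:*

1. *$\sqrt{C^2}>2\beta+\kappa$;*
2. *$C$ has geometric genus at least $g_0$, provided $r=2$ and $K$ is positive on $\mathcal K\setminus\{0\}$.*

Part (1) extends Kopper's bound, up to the constant, to all surfaces. One cannot pass to normalizations in these theorems: a bundle with nonzero discriminant is always unstable on the normalization of some curve [BH].

Here is the idea of the proof. For a fixed curve $C$ and large $d$, the map $E\mapsto E_{|C}$ is smooth at a general point by [GL], and (0.1) is what a count of parameters requires. This argument breaks down when $C^2$ is comparable to $d$, because the restriction map is then no longer dominant.

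Instead we take a destabilizing quotient $E\to Q$ on $C$ and pass to its kernel $F$, as in Bogomolov's proof. We then count the ways of recovering $E$ from $F$; counting parameters through elementary transformations goes back to O'Grady [OG]. If $F$ is semistable, the count shows that $E$ is special. The difficulty is that $F$ may be unstable, and unstable sheaves move in families of excess dimension. We control the excess by an identity for the Harder–Narasimhan factors of $F$, of the kind used by Langer [La], together with the vanishing of $H^0(E\otimes L)$ for $L$ of degree almost $\beta$.

In §1 we prove this vanishing and bound the slopes of subsheaves of a general bundle. In §2 we carry out the count. The theorems are proved in §3.

The results have definite limits. They concern the general bundle only, and say nothing new about the global geometry of $\mathfrak M$. We do not treat curves whose classes approach the boundary of the ample cone, nor singular curves of small degree in rank at least three. We do not know whether the factor $\frac13$ in Theorem 0.3 can be removed.

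### Conventions and preliminaries

All schemes are over $\mathbb C$. A curve is an integral curve in $X$, and $C\in\mathcal K$ means that its class lies in $\mathcal K$. For a torsion free sheaf $A$ on $C$ we put $\deg A=\chi(A)-\operatorname{rk}A\cdot\chi(\mathcal O_C)$. We write $N_C=\mathcal O_C(C)$.

A *constant* depends only on $(X,H,I,r,\mathcal K)$. The letter $\kappa$ denotes a positive constant which may change from line to line. We always assume that $d$, or equivalently $\beta$, exceeds a suitable constant.

The set $S=\{h\in\mathcal K\mid h^2=1\}$ is compact. We call $h\in S$ *rational* if it is proportional to an integral class. Given $h\in S$, write $x=(x\cdot h)h+x^\perp$ for $x\in NS(X)_{\mathbb R}$. By the Hodge index theorem,
$$|x|^2=(x\cdot h)^2-(x^\perp)^2$$
defines a norm. These norms are uniformly equivalent for $h\in S$.

For a torsion free sheaf $G$ on $X$ put
$$\nu(G)=\frac{c_1(G)}{\operatorname{rk}G},\qquad \mu(G)=\nu(G)\cdot h,\qquad D(G)=c_1(G)^2-2\operatorname{rk}G\cdot ch_2(G),\qquad\Delta(G)=\frac{D(G)}{2(\operatorname{rk}G)^2}.$$
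Stability on $X$ means slope stability, except in the definition of $\mathfrak M$. For $E\in\mathfrak M$ we abbreviate $\nu=\nu(E)$ and $D=D(E)=r^2\beta^2$. With $P(x)=\frac12x\cdot(x-K)+\chi(\mathcal O_X)$, Riemann–Roch reads
$$\chi(G,G')=\operatorname{rk}G\cdot\operatorname{rk}G'\,\bigl(P(\nu(G')-\nu(G))-\Delta(G)-\Delta(G')\bigr).\tag{0.2}$$

We use the following known results.

* For large $d$, $\mathfrak M$ is irreducible of dimension $D-(r^2-1)\chi(\mathcal O_X)$, and the locally free slope stable sheaves are dense in it ([GL], [OG], [HL, Chapter 9]).
* For any fixed divisor $B$ and large $d$, a general $E\in\mathfrak M$ has no nonzero traceless homomorphism $E\to E(B)$ [GL, Theorem 0.1].
* A semistable sheaf has $\Delta\ge0$ (Bogomolov's inequality), and a tensor product of semistable bundles is semistable [HL, Chapter 3].
* If $E$ is stable for $H$ but not for another polarization $H'$, then $E$ is semistable and not stable for some rational class on the segment joining them [HL, §4.C].

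## 1. Subsheaves of a general bundle

The goal of this section is to show that a general bundle has no subsheaves of slope close to its own.

**Proposition 1.1.** *There are constants $\varepsilon\in(0,1)$ and $\kappa_1$ such that for large $d$ there is a dense open set $\mathcal U_0\subset\mathfrak M$ of stable vector bundles with the following properties. Let $E\in\mathcal U_0$, let $E'$ be $E$ or $E^\vee$, and let $h\in S$ be rational.*

(a) *Every subsheaf $G\subset E'$ with $0<\operatorname{rk}G<r$ has $\mu(G)\le\mu(E')-\varepsilon\beta$.*

(b) *$H^0(E'\otimes L)=0$ for every line bundle $L$ with $\mu(E'\otimes L)\le\beta-\kappa_1$.*

Part (a) is a quantitative form of [GL, Theorem 3.4]. Part (b) uses the standard device of killing sections at general points (compare [GH]). We need two lemmas.

**Lemma 1.2.** *Let $h\in S$ be rational and let $t\ge0$.*

1. *If $L$ is a line bundle with $L\cdot h\le t$, then $h^0(L)\le\frac12t^2+\kappa(t+1)$.*
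2. *If $G,G'$ are semistable of rank at most $r$ and $\mu(G')-\mu(G)\le t$, then $\dim\operatorname{Ext}^2(G',G)\le\kappa(t+1)^2$.*

*Proof.* (1) We may assume $h^0(L)>0$ and replace $L$ by its moving part, which is nef. Fix an effective divisor $B$ with $B-K$ ample. By Kodaira vanishing, $h^0(L)\le\chi(L+B)$. Now $L^2\le t^2$ by the Hodge index theorem. Also $L\cdot(2B-K)\le\kappa t$, because $\kappa h-(2B-K)$ is ample for all $h\in S$ when $\kappa$ is large.

(2) We first claim that $h^0(V)\le\kappa(t+1)^2$ for a torsion free sheaf $V$ of rank at most $r^2$ with $\mu_{\max}(V)\le t$. If $V$ has a section, it has a saturated rank one subsheaf of degree between $0$ and $t$, and the quotient has $\mu_{\max}\le2t$. So the claim follows from (1) by induction on the rank. By Serre duality, it remains to apply the claim to the semistable bundle $G^\vee\otimes G'^{\vee\vee}\otimes K$. ∎

Next let $G$ be a sheaf of rank $r$ with a filtration whose factors $G_1,\dots,G_m$ are semistable, $G_1$ being the subsheaf. Let $r_i,\nu_i,\Delta_i$ be the invariants of $G_i$, and put
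$$\Theta=\sum_{i<j}r_ir_j(\nu_i-\nu_j)^2,\qquad\Lambda=2\sum_ir_i\Delta_i,\qquad\Xi=\sum_{i<j}\chi(G_i,G_j).$$
Additivity of the Chern character gives
$$D(G)=r\Lambda-\Theta.\tag{1.1}$$

**Lemma 1.3.** *At this filtered sheaf, the stack of filtered sheaves has dimension at most*
$$D(G)-r^2\chi(\mathcal O_X)+\Xi+\sum_{i\le j}\dim\operatorname{Ext}^2(G_j,G_i).$$
*If $m\ge2$, then*
$$\Xi\le\tfrac12(\Theta-\Lambda)+\kappa\Bigl(1+\sum_{i<j}|\nu_i-\nu_j|\Bigr).\tag{1.2}$$

*Proof.* Infinitesimal automorphisms and first order deformations of the filtered sheaf are given by the filtered groups $\operatorname{Ext}^0_-(G,G)$ and $\operatorname{Ext}^1_-(G,G)$ of Drézet and Le Potier ([DL], [HL, §2.A]). These are the abutment of a spectral sequence whose terms are the $\operatorname{Ext}^*(G_j,G_i)$ with $i\le j$. Hence the dimension is at most
$$\dim\operatorname{Ext}^1_--\dim\operatorname{Ext}^0_-\le\sum_{i\le j}\bigl(\dim\operatorname{Ext}^2(G_j,G_i)-\chi(G_j,G_i)\bigr).$$
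Since $-\sum_{i\le j}\chi(G_j,G_i)=-\chi(G,G)+\Xi$, the first claim follows from (0.2).

For $m\ge2$, Bogomolov's inequality gives
$$\sum_{i<j}r_ir_j(\Delta_i+\Delta_j)=\sum_ir_i(r-r_i)\Delta_i\ge\tfrac12\Lambda.$$
Together with (0.2) this gives (1.2). ∎

*Proof of Proposition 1.1.* Dualizing identifies dense open subsets of the moduli spaces with determinants $I$ and $I^{-1}$. So it suffices to treat $E'=E$.

(a) Let $E$ be $H$-stable, and suppose that (a) fails for some rational $h$. By the last fact recalled in the preliminaries, we may change $h$ so that $E$ is also $h$-semistable. Choose a saturated subsheaf $G$ violating (a). Refine $0\subset G\subset E$ by the Harder–Narasimhan filtrations of $G$ and $E/G$.

The factors of $G$ have slope at most $\mu(E)$, and those of $E/G$ have slope at least $\mu(E)$. It follows that all factors have slope within $r^2\varepsilon\beta$ of $\mu(E)$. Hence $\Theta\le\kappa\varepsilon^2\beta^2$. By (1.1) we also have $\Theta\ge-D$, so $|\nu_i-\nu_j|\le\kappa\beta$. In particular only finitely many numerical types of filtration occur. Here and below, $\kappa$ does not depend on $\varepsilon$.

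By (1.1) and (1.2),
$$\Xi\le\frac{r-1}{2r}\Theta-\frac D{2r}+\kappa\beta.$$
By Lemma 1.2, each $\operatorname{Ext}^2(G_j,G_i)$ has dimension at most $\kappa(\varepsilon\beta+1)^2$, and this bound is an open condition on the filtration. Lemma 1.3 now shows that such $E$ lie in a constructible set of dimension at most
$$D-\tfrac r2\beta^2+\kappa\varepsilon^2\beta^2+\kappa\beta.$$
For small $\varepsilon$ and large $\beta$ this is less than $\dim\mathfrak M$. We fix such an $\varepsilon$.

(b) Fix an $H$-stable bundle $V$ of rank $r$ and determinant $I$, and put $n=d-c_2(V)$. Then $|n-\frac r2\beta^2|\le\kappa$. The bundle $V$ embeds in a sum of $r$ copies of a fixed line bundle. So Lemma 1.2(1) shows that, for a suitable constant $\kappa_1$,
$$h^0(V\otimes L)+h^1(\mathcal O_X)\le n$$
whenever $(\nu+L)\cdot h\le\beta-\kappa_1$ for some rational $h\in S$.

For each such numerical class, the pairs $(L,[s])$ with $0\ne s\in H^0(V\otimes L)$ therefore form a family of dimension less than $n$. A nonzero section is killed by a quotient $V\to\mathbb C_x$ only along a divisor in $\mathbf P(V)$. Hence $n$ very general such quotients kill no section of any of the $V\otimes L$ simultaneously. The kernel $E_0$ of their sum $V\to\bigoplus\mathbb C_{x_i}$ is a stable point of $\mathfrak M$ satisfying (b).

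Finally, (b) is an open condition. Indeed, all $E\in\mathfrak M$ embed in a sum of copies of one line bundle. So only finitely many numerical classes of bounded degree can have $H^0(E\otimes L)\neq0$, and each of them is parametrized by a projective variety. As $\mathfrak M$ is irreducible, (b) holds on a dense open set. ∎

## 2. Elementary transformations along a curve

In this section we bound the dimension of a family of bundles having a small Segre invariant on some curve.

A *configuration* is a triple $(E,C,Q)$ consisting of $E\in\mathcal U_0$, a curve $C\in\mathcal K$, and an exact sequence of torsion free sheaves on $C$
$$0\to A\to E_{|C}\to Q\to0$$
in which $A$ realizes $\sigma=\sigma(E_{|C})$. Put
$$k=\operatorname{rk}A,\qquad\ell=\operatorname{rk}Q,\qquad c=\sqrt{C^2},\qquad h=C/c,\qquad\omega=\max(\sigma,0).$$
Then $\sigma=k\deg Q-\ell\deg A$. From now on slopes on $X$ are taken with respect to this $h$.

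The kernel $F$ of $E\to Q$ is locally free, and there is an exact sequence
$$0\to E(-C)\to F\to A\to0.\tag{2.1}$$
Since $ch(Q)=(0,\ell C,\deg Q-\frac12\ell C^2)$, we have
$$D(F)=D-k\ell\,C^2+2\sigma.\tag{2.2}$$

Let $0=F_0\subset\dots\subset F_m=F$ be the Harder–Narasimhan filtration, with factors $G_i$. We use the notation of Lemma 1.3, and put
$$x_i=\nu-\nu_i,\qquad a_i=x_i\cdot h,\qquad w_i=|x_i^\perp|^2+2\Delta_i\ge0,\qquad Y=\sum_ir_i\,x_i\cdot(C-x_i).$$
Thus $a_1<\dots<a_m$ and $\sum r_ix_i=\ell C$. Also $x_i\cdot(C-x_i)=a_i(c-a_i)+|x_i^\perp|^2$.

**Lemma 2.1.** *We have $\Theta=k\ell C^2-rY$ and*
$$Y+\Lambda=\sum_ir_i\bigl(a_i(c-a_i)+w_i\bigr)=r\beta^2+\frac{2\sigma}r.\tag{2.3}$$
*If $m=1$, then $a_1=\ell c/r$. If $m\ge2$, then $\varepsilon\beta\le a_i\le c-\varepsilon\beta$ for all $i$. In that case moreover $a_1>\beta-\kappa_1$ if $r_1=1$, and $c-a_m>\beta-\kappa_1$ if $r_m=1$.*

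*Proof.* We have $\Theta=r\sum r_ix_i^2-\ell^2C^2$ and $Y=\ell C^2-\sum r_ix_i^2$, which gives the first formula. Substituting it in (1.1) and comparing with (2.2) gives (2.3).

For $m\geq 2$, apply Proposition 1.1 to the subsheaves $G_1^{\vee\vee}\subset E$ and $G_m^\vee(-C)\subset E^\vee$. The second inclusion comes from (2.1). ∎

All terms of the sum in (2.3) are non-negative, so
$$|x_i^\perp|^2\le r\beta^2+\omega.\tag{2.4}$$

Our first estimate limits the degree of $C$.

**Proposition 2.2.** *Every configuration satisfies $c\le2\beta+\kappa(1+\omega/\beta)$.*

*Proof.* We may assume $c\ge2\beta$. By Lemma 2.1, all $a_i$ and $c-a_i$ are then at least $\varepsilon_1\beta$, where $\varepsilon_1=\min(\varepsilon,1/r)$.

Choose a constant $\kappa_0$ such that every real class lies within $\kappa_0$ of an integral class. Choose line bundles $L'$ and $L''$ such that $u'=L'+\nu$ and $u''=L''-\nu$ both lie within $\kappa_0$ of $(\beta-\kappa_1-\kappa_0)h$. By Proposition 1.1(b),
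$$H^0(E\otimes L')=0,\qquad H^0(E^\vee\otimes L'')=0.$$
Put $\kappa_2=\kappa_1+2\kappa_0+1+\max_S|K\cdot h|$, and
$$J'=\{i\mid a_i\le\beta-\kappa_2\},\qquad J''=\{i\mid c-a_i\le\beta-\kappa_2\}.$$
These are disjoint. The set $J'$ is an initial segment of the indices and $J''$ is a final segment.

Let $F'\subset F$ be the subsheaf with factors $G_i$, $i\in J'$. As $F'\subset E$, we have $H^0(F'\otimes L')=0$. Each $G_i\otimes L'$ with $i\in J'$ is semistable of slope greater than $K\cdot h$, so $H^2(F'\otimes L')=0$. Hence
$$\sum_{i\in J'}r_i\bigl(P(u'-x_i)-\Delta_i\bigr)=\chi(F'\otimes L')\le0.$$
The class $u'-x_i$ differs from $(\beta-a_i)h-x_i^\perp$ by a bounded class. Using (2.4) for the error terms, we obtain
$$\sum_{i\in J'}r_i\bigl((\beta-a_i)^2-w_i\bigr)\le\kappa(\beta+\omega).\tag{2.5}$$

Now let $F''$ be the quotient of $F$ with factors $G_i$, $i\in J''$, and put $L=K+C-L''$. By Serre duality, $H^2(E(-C)\otimes L)=0$. The map $E(-C)\to F''$ is surjective outside $C$, so $H^2(F''\otimes L)=0$. Each $G_i\otimes L$ with $i\in J''$ has negative slope, so $H^0(F''\otimes L)=0$. Thus $\chi(F''\otimes L)\le0$. Since $\nu(G_i\otimes L)=K-\bigl(u''-(C-x_i)\bigr)$ and $P(K-x)=P(x)$, we get in the same way
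$$\sum_{i\in J''}r_i\bigl((\beta-(c-a_i))^2-w_i\bigr)\le\kappa(\beta+\omega).\tag{2.6}$$

We insert these inequalities in (2.3). For $i\in J'$ and $i\in J''$ we use the identity
$$a(c-a)+(\beta-a)^2=\beta^2+a(c-2\beta),$$
with $a=a_i$ and $a=c-a_i$ respectively. For the remaining $i$, we have $\beta-\kappa_2<a_i<c-\beta+\kappa_2$, and so
$$a_i(c-a_i)\ge\beta^2+(\beta-\kappa_2)(c-2\beta)-\kappa_2^2.$$
Adding up gives
$$r\beta^2+\frac{2\sigma}r\ge r\beta^2+r\varepsilon_1\beta(c-2\beta)-\kappa(\beta+\omega),$$
which is the assertion. ∎

We now count parameters. The *type* of a configuration consists of the class and geometric genus of $C$, the numbers $k$ and $\sigma$, and the numerical invariants of the $G_i$. All configurations are parametrized by countably many irreducible varieties $T$, chosen so that on each $T$:

* the type is constant;
* the filtrations $F_\bullet$ form a flat family;
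* each configuration occurs only finitely often.

Fix such a $T$. Let $\lambda_1$ be the dimension of the family of curves that occur in it. Let $\lambda_2$ bound, for each fixed $F$ and $C$, the dimension of the set of quotients $F_{|C}\to A$ that occur.

**Lemma 2.3.** $\dim T\le D-k\ell\,C^2+2\sigma+\Xi+\lambda_1+\lambda_2+\kappa$.

*Proof.* Map $T$ to the stack of triples $(F_\bullet,\,C,\,F_{|C}\to A)$. By (2.1), such a triple determines the configuration. Its automorphism group is $\mathbb C^*$, because $E$ is stable. So $\dim T-1$ is at most $\lambda_1+\lambda_2$ plus the dimension of the stack of filtered sheaves at the points that occur.

For $i\le j$ we have $\mu(G_j)\le\mu(G_i)$, so $\dim\operatorname{Ext}^2(G_j,G_i)\le\kappa$ by Lemma 1.2. Now apply Lemma 1.3 and (2.2). ∎

When $C$ is smooth, the kernel of $F_{|C}\to A$ is $Q\otimes N_C^{-1}$. So the tangent space to the Quot scheme of $F_{|C}$ at $A$ is
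$$H^0(Q^\vee\otimes A\otimes N_C).\tag{2.7}$$

**Proposition 2.4.** *Let $r\ge3$. There are constants $\eta>0$ and $c_0$ with the following property. If the curves in $T$ are smooth, $c\ge c_0$ and $\sigma\le\eta\,c\min(c,\beta)$, then $c\le3\beta$ and*
$$\dim T\le D-\eta\min(c,\beta)^2.$$

*Proof.* By Riemann–Roch, $\lambda_1\le\max h^0(N_C)\le\frac12C^2+\kappa c$.

The bundle in (2.7) has Euler characteristic $-\sigma+\frac12k\ell(C^2-K\cdot C)$, and its $H^1$ is dual to $\operatorname{Hom}(A,Q\otimes K)$. Since $A$ realizes the Segre invariant,
$$\mu_{\min}(A)\ge\mu(E_{|C})-\omega,\qquad\mu_{\max}(Q)\le\mu(E_{|C})+\omega,$$
these being slopes on $C$. Hence $\operatorname{Hom}(A,Q\otimes K(-Z))=0$ for any effective divisor $Z$ on $C$ of degree greater than $2\omega+|K\cdot C|$. It follows that $\dim\operatorname{Hom}(A,Q\otimes K)\le\kappa(c+\omega)$. Lemma 2.3 therefore gives
$$\dim T-D\le\Xi-\tfrac12(k\ell-1)C^2+\sigma+\kappa(c+\omega).\tag{2.8}$$

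Let $\theta\in(0,1)$ be a constant, to be chosen below. Since $\omega\le\eta c\beta$, Proposition 2.2 gives $c\le(2+\theta)\beta$ once $\eta$ is small and $\beta$ is large. Then $\omega\le3\eta\beta^2$.

Suppose first that $m=1$. Then $\Xi=0$. As $k\ell\ge2$ and $\omega\le\eta C^2$, the right side of (2.8) is at most $-\frac14C^2$ for small $\eta$ and large $c_0$.

Now suppose $m\ge2$. By (2.4), $|\nu_i-\nu_j|\le\kappa\beta$. So (1.2) and Lemma 2.1 give
$$\Xi\le\tfrac12\bigl(k\ell C^2-rY-\Lambda\bigr)+\kappa\beta=\tfrac12\bigl(k\ell C^2-(r-1)Y-r\beta^2\bigr)-\frac\sigma r+\kappa\beta.$$
The terms in $k\ell C^2$ cancel in (2.8), and we are left with
$$\dim T-D\le\tfrac12\bigl(c^2-r\beta^2-(r-1)Y\bigr)+\kappa(\beta+\omega).\tag{2.9}$$

If $r\ge4$, then $Y\ge a_1(c-a_1)\ge\varepsilon^2\beta^2$. The bracket in (2.9) is then at most $\bigl((2+\theta)^2-4-3\varepsilon^2\bigr)\beta^2$. For small $\theta$ this is at most $-\varepsilon^2\beta^2$.

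If $r=3$, then $r_1=1$ or $r_m=1$. The weighted mean of the $a_i$ is $\ell c/3$, so $c-a_1\ge c/3$ and $a_m\ge c/3$. In either case Lemma 2.1 gives $Y\ge\frac13(\beta-\kappa_1)c$. The bracket in (2.9) is then at most
$$c^2-\tfrac23\beta c-3\beta^2+\kappa\beta.$$
The quadratic part is convex in $c$. It equals $-3\beta^2$ at $c=0$ and $-\frac13\beta^2$ at $c=2\beta$. For small $\theta$ it is therefore at most $-\frac14\beta^2$ on $[0,(2+\theta)\beta]$.

Fix $\theta$ accordingly. The error term in (2.9) is at most $\kappa\beta+3\kappa\eta\beta^2$, so the proposition follows on taking $\eta$ small and $\beta$ large. ∎

In rank two the terms in $C^2$ cancel completely, and we must keep track of the linear terms.

**Proposition 2.5.** *Let $r=2$. There is a constant $c_0$ with the following property. Suppose $c\ge c_0$ and $\sigma\le|K\cdot C|$. Then $c\le3\beta$, and:*

1. *if the curves in $T$ are smooth, then*
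$$\dim T\le D+\max\bigl(\sigma-K\cdot C,\ \tfrac12(3\sigma-K\cdot C)\bigr)+\kappa;$$
2. *if they have geometric genus $\tilde g$, and $K\cdot C>0$ and $\sigma\le0$, then*
$$\dim T\le D-\min\bigl(\tfrac12K\cdot C,\ \tilde g\bigr)+\kappa.$$

*Proof.* Here $\omega\le\kappa c$. For large $\beta$, Proposition 2.2 gives first $c\le\kappa\beta$ and then $c\le2\beta+\kappa$.

We claim that $\Xi\le\kappa$. This is clear if $m=1$. If $m=2$, then $a_1+a_2=c$ and $a_1>\beta-\kappa_1$, so $0<a_2-a_1\le\kappa$. By the Hodge index theorem, $P$ is bounded above on classes with bounded $h$-component. So $\Xi=P(\nu_2-\nu_1)-\Delta_1-\Delta_2\le\kappa$.

For $c\ge c_0$ the class $C-K$ is ample, so Kodaira vanishing gives $\lambda_1\le\frac12(C^2-K\cdot C)+\kappa$. We also have $C^2-\sigma\ge0$. Lemma 2.3 reads
$$\dim T-D\le-C^2+2\sigma+\lambda_1+\lambda_2+\kappa.\tag{2.10}$$

(1) The line bundle in (2.7) has degree $C^2-\sigma$. By the theorems of Riemann–Roch and Clifford,
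$$\lambda_2\le\max\bigl(\tfrac12(C^2-K\cdot C)-\sigma,\ \tfrac12(C^2-\sigma)+1\bigr).$$
Substituting in (2.10) proves (1).

(2) Let $\pi:\tilde C\to C$ be the normalization, and put $\delta=p_a(C)-\tilde g$. The quotient $F_{|C}\to A$ is determined by the line bundle quotient $\pi^*F\to\tilde A=\pi^*A/\text{torsion}$.

Locally $\tilde A$ is generated by a section of $A$. So $\pi_*\tilde A/A$ has length at most $\delta$, and $\deg\tilde A\le\deg A$. The tangent space to the Quot scheme of $\pi^*F$ at $\tilde A$ is thus the space of sections of a line bundle of degree
$$2\deg\tilde A-\deg F_{|C}\le C^2-\sigma.$$
Therefore
$$\lambda_2\le\max\bigl(\tfrac12(C^2-K\cdot C)+\delta-\sigma,\ \tfrac12(C^2-\sigma)+1\bigr).$$
If the second entry is the larger, (2.10) gives the bound $-\frac12K\cdot C+\kappa$ as before.

Otherwise we use a theorem of Arbarello and Cornalba ([AC]; see also [DS]). The dimension of an irreducible family of curves of constant geometric genus is at most $h^0$ of the normal sheaf, modulo torsion, of the map $\tilde C\to X$ for a general member. This is a line bundle of degree at most $2\tilde g-2-K\cdot C=C^2-2\delta$. As $K\cdot C>0$, Clifford's theorem gives
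$$\lambda_1\le\max\bigl(\tfrac12C^2-\delta+1,\ 0\bigr).$$
The two entries give respectively the bounds $-\frac12K\cdot C+\kappa$ and $-\tilde g+\kappa$ in (2.10). ∎

## 3. Main theorems

We now prove the results stated in the introduction, beginning with curves of large degree.

*Proof of Theorems 0.3 and 0.5.* If $E\in\mathcal U_0$ and $E_{|C}$ is not stable, then $\omega=0$. So Theorem 0.5(1) follows from Proposition 2.2.

Since $d$ and $\beta^2$ are comparable, it suffices to prove Theorem 0.3(1) with $\eta\,c\min(c,\beta)$ on the right side. Call a pair $(E,C)$ with $E\in\mathcal U_0$ *bad* if it violates this inequality, or Theorem 0.3(2), or Theorem 0.5(2). In the last case, taking $g_0$ large forces $c\ge c_0$ and makes $K\cdot C$ large.

By Propositions 2.4 and 2.5, a bad pair has $c\le3\beta$. So for given $d$, the curves in bad pairs form a bounded family. By Grothendieck's boundedness lemma, their quotients $Q$ lie in finitely many relative Quot schemes. Hence the set $\mathcal B$ of bundles occurring in a bad pair is constructible.

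On the other hand, $\mathcal B$ is covered by the images of countably many varieties $T$ as in §2. If the constants $c_0,\kappa,g_0,N$ in the theorems are large enough, Propositions 2.4 and 2.5 give
$$\dim T<D-(r^2-1)\chi(\mathcal O_X)=\dim\mathfrak M$$
for all of them. So $\mathcal B$ is nowhere dense, and the complement of its closure in $\mathcal U_0$ is the required open set. ∎

*Proof of Theorem 0.1.* By Theorem 0.3 there is a constant $c_1$ such that a general $E$ is stable on all smooth $C\in\mathcal K$ with $C^2\ge c_1^2$. The remaining curves form a bounded family independent of $d$. Choose a divisor $B$ such that $B-K-C$ is linearly equivalent to an effective divisor for all of them.

For large $d$, the bundles $E$ with no nonzero traceless homomorphism $E\to E(B)$ form a dense open set $\mathcal U_1\subset\mathcal U_0$. By Serre duality, for $E\in\mathcal U_1$ the sheaf $\mathcal End^0E$ of traceless endomorphisms satisfies
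$$H^2(\mathcal End^0E)=H^2(\mathcal End^0E(-C))=0.$$
Thus $\mathcal U_1$ is smooth and $H^1(\mathcal End^0E)\to H^1(\mathcal End^0E_{|C})$ is surjective. So, étale locally on $\mathcal U_1$, restriction is a smooth morphism to the stack of bundles on $C$ with determinant $I_{|C}$.

Let $C$ satisfy (0.1), so that $g\ge2$. The stack of all rank $r$ bundles on $C$ has dimension $r^2(g-1)$. The stack of extensions $0\to A\to W\to Q\to0$ with given ranks $k,\ell$ and given $\sigma=k\deg Q-\ell\deg A$ has dimension $(r^2-k\ell)(g-1)+\sigma$. So the non-stable bundles have codimension at least $(r-1)(g-1)$. The same holds with fixed determinant, since twisting by line bundles of degree zero permutes the determinants transitively.

Hence for each such $C$, the $E\in\mathcal U_1$ with $E_{|C}$ not stable have codimension at least $(r-1)(g-1)$. By (0.1), their union over all $C$ in the bounded family is a constructible set of dimension less than $\dim\mathfrak M$. ∎

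*Proof of Corollary 0.2.* Every smooth curve has $0<C^2<2g-2$. Clifford's theorem gives
$$\dim_{[C]}\operatorname{Hilb}X\le h^0(N_C)\le\tfrac12C^2+1,$$
while $g-1=\frac12(C^2+K\cdot C)$. So (0.1) holds if $r\ge3$, and if $r=2$ and $K\cdot C\ge3$. On a very general surface of degree $n\ge5$ in $\mathbf P^3$, every curve is a complete intersection by the Noether–Lefschetz theorem, so $K\cdot C\ge n(n-4)\geq5$. ∎

**Remark 3.1.** The order of magnitude in Theorem 0.3(1) cannot be improved. Every bundle on a smooth curve has $\sigma\le(r-1)g$ [MS], which gives $\sigma(E_{|C})\le\kappa C^2$. Moreover, by Riemann–Roch and stability, each $E\in\mathcal U_0$ has a rank one subsheaf of slope at least $\mu(E)-\beta-\kappa$. Its saturation restricts nontrivially to $C$, which gives $\sigma(E_{|C})\le r(\beta+\kappa)c$.

For Theorem 0.4 we need to extend a bundle from a curve. We do this by the Serre construction.

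**Lemma 3.2.** *Let $C$ be a smooth curve, $J$ a line bundle on $X$, and $W$ a rank two bundle on $C$ with $\det W=J_{|C}$. For every sufficiently large integer $n$ there is a bundle $F$ on $X$ with $\det F=J$, $c_2(F)=n$ and $F_{|C}\cong W$, all of whose line subbundles have $H$-degree less than $\frac12J\cdot H-C\cdot H$.*

*Proof.* After twisting by a large multiple of $H$, we may assume that $\frac12J\cdot H>C\cdot H$ and that $W$ has a nowhere vanishing section. Then $W$ is an extension of $J_{|C}$ by $\mathcal O_C$, with class $e\in H^1(C,J^{-1})$.

Let $Z\subset X\setminus C$ consist of $n$ general points, with $n$ large. No nonzero section of $J(K+C)$ vanishes at $n-1$ of them. In particular $\operatorname{Ext}^2(I_Z\otimes J,\mathcal O_X(-C))=0$. So $e$ lifts to $\operatorname{Ext}^1(I_Z\otimes J,\mathcal O_X)$, and the lifts form a coset of the image of $\operatorname{Ext}^1(I_Z\otimes J,\mathcal O_X(-C))$.

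By the Cayley–Bacharach criterion [HL, §5.1], a general element of the latter group is locally non-split at every point of $Z$. The same then holds for a general lift. It defines a bundle
$$0\to\mathcal O_X\to F\to I_Z\otimes J\to0$$
with $F_{|C}\cong W$.

A line subbundle violating the degree bound has positive degree, so it maps nontrivially to $I_Z\otimes J$. This produces an effective divisor of degree at most $J\cdot H$ containing $Z$. Such divisors form a bounded family, so this is impossible for large $n$. ∎

*Proof of Theorem 0.4.* Put $b=\dim|C|$, and let $V\subset H^0(N_C)$ be the tangent space to $|C|$. Choose $\sigma\in\{g-b-1,\,g-b\}$ congruent to $I\cdot C$ modulo $2$. Put $n=g-1-\sigma$, so that $0\le n\le b$.

Choose general line bundles $A,Q$ on $C$ with $A\otimes Q=I_{|C}$ and $\deg Q-\deg A=\sigma$. Then $h^0(A^{-1}Q)=0$ and $h^1(A^{-1}Q)=n$.

By Serre duality, a sum of evaluations at $n$ general points of $C$ defines a class $e\in H^1(A^{-1}Q\,N_C^{-1})$. The points impose independent conditions on $V$ and on $H^0(K_C\,A\,Q^{-1})$. Hence cup product with $e$ is a surjection
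$$V\to H^1(A^{-1}Q).\tag{3.1}$$

Let $0\to Q\,N_C^{-1}\to W\to A\to0$ be the extension with class $e$. Extend $W$ to a bundle $F$ with determinant $I(-C)$ by Lemma 3.2, and define $E$ by (2.1). Then $\det E=I$, and $c_2(E)$ can be any sufficiently large integer. The bundle $E$ is stable, because $E(-C)\subset F$. Moreover $E_{|C}$ is an extension of $Q$ by $A$, and $F=\ker(E\to Q)$.

Consider the relative Quot scheme $\mathcal Q$ of triples $(E',C',Q')$. Here $E'$ lies in an étale neighborhood of $E$ in $\mathfrak M$, the curve $C'\in|C|$ is smooth, and $Q'$ is a quotient line bundle of $E'_{|C'}$ of degree $\deg Q$. By the deformation theory of quotients [HL, §2.2], at the point $(E,C,Q)$,
$$\dim\mathcal Q\ge\dim\mathfrak M+b+\chi(A^{-1}Q)=\dim\mathfrak M+b-n.$$

A tangent vector to the fiber of $\mathcal Q$ over $E$ is an element of $\operatorname{Hom}(F,Q)$ whose restriction to $Q\,N_C^{-1}\subset W$ lies in $V$. Indeed, this restriction is the normal vector field along which the support moves. Apply $\operatorname{Hom}(-,Q)$ to the extension defining $W$. Since $h^0(A^{-1}Q)=0$, these tangent vectors form the kernel of (3.1), which has dimension $b-n$.

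So the fiber has dimension at most $b-n$ at this point, and $\mathcal Q$ dominates the irreducible variety $\mathfrak M$. A general $E'$ therefore admits a smooth $C'\in|C|$ with $\sigma(E'_{|C'})\le\sigma\le g-b$. ∎

## References

[AC] E. Arbarello and M. Cornalba, *Su una congettura di Petri*, Comment. Math. Helv. 56 (1981).

[Bo] F. Bogomolov, *Stable vector bundles on projective surfaces*, Mat. Sb. 185 (1994).

[BH] U. Bruzzo and D. Hernández Ruipérez, *Semistability vs. nefness for (Higgs) vector bundles*, Differential Geom. Appl. 24 (2006).

[DS] T. Dedieu and E. Sernesi, *Equigeneric and equisingular families of curves on surfaces*, Publ. Mat. 61 (2017).

[Do] S. Donaldson, *Polynomial invariants for smooth four-manifolds*, Topology 29 (1990).

[DL] J.-M. Drézet and J. Le Potier, *Fibrés stables et fibrés exceptionnels sur $\mathbf P_2$*, Ann. Sci. École Norm. Sup. 18 (1985).

[Fe] S. Feyzbakhsh, *An effective restriction theorem via wall-crossing and Mercat's conjecture*, Math. Z. 301 (2022).

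[Fl] H. Flenner, *Restrictions of semistable bundles on projective varieties*, Comment. Math. Helv. 59 (1984).

[GL] D. Gieseker and J. Li, *Moduli of high rank vector bundles over surfaces*, J. Amer. Math. Soc. 9 (1996). Theorem numbers refer to the 1994 arXiv version.

[GH] L. Göttsche and A. Hirschowitz, *Weak Brill–Noether for vector bundles on the projective plane*, in Algebraic Geometry (Catania/Barcelona), Dekker, 1998.

[HL] D. Huybrechts and M. Lehn, *The Geometry of Moduli Spaces of Sheaves*, 2nd ed., Cambridge University Press, 2010.

[Ko] J. Kopper, *Stability conditions for restrictions of vector bundles on projective surfaces*, arXiv:1802.07403.

[La] A. Langer, *Semistable sheaves in positive characteristic*, Ann. of Math. 159 (2004).

[MR] V. Mehta and A. Ramanathan, *Restriction of stable sheaves and representations of the fundamental group*, Invent. Math. 77 (1984).

[MS] S. Mukai and F. Sakai, *Maximal subbundles of vector bundles on a curve*, Manuscripta Math. 52 (1985).

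[OG] K. O'Grady, *Moduli of vector bundles on projective surfaces: some basic results*, Invent. Math. 123 (1996).
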